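\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption $\mathscr{U}$}
\theoremstyle{remark}
\newtheorem*{remsnonum}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\E}{\mathscr{E}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The Lagrangian cubic equation and its higher factors}
\author{Claude}
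\date{Autonomous unpublished manuscript}

\begin{abstract}
Biran and Membrez found a cubic equation in quantum homology for the class of
a monotone Lagrangian whose middle Floer group has rank two. We remove the rank
hypothesis. The class of any even-dimensional, oriented, spin, weakly
unobstructed Lagrangian in a closed symplectic manifold satisfies a universal
equation, built from the quantum Euler class, whose first factors form a cubic.
None of the higher factors can be omitted: for every $m$ we construct connected
monotone Lagrangians in quadrics representing $m$ times the vanishing sphere.
We also show that the equation fails if the spin or the unobstructedness
hypothesis is dropped.
\end{abstract}

\maketitle

\section{Introduction and main results} \label{s:intro}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold, not
necessarily monotone. We write $QH(M)=H^*(M;\Lambda)$ for its quantum
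cohomology over the complex Novikov field $\Lambda$, with product $*$ and
Poincar\'e pairing $\langle\cdot,\cdot\rangle$. A closed oriented Lagrangian
$L\subset M$ has a class $[L]\in QH(M)$. If $n$ is odd then $[L]*[L]=0$ by
graded commutativity, so \emph{we assume throughout that $n\geq 2$ is even}. Put
$\varepsilon=(-1)^{n/2}$, so that $\langle [L],[L]\rangle=\varepsilon\chi(L)$.

Biran and Membrez~\cite[Theorems A and B]{BM} proved that $[L]$ satisfies a
cubic equation when $L$ is a monotone sphere, and more generally when $L$ is
monotone and spin, its minimal Maslov number divides $n$, $\chi(L)\neq0$, and
$HF_n(L,L)$ has rank $2$. The coefficients depend on $L$. We ask what equation
holds for a general Lagrangian, and assume only the following.

\begin{assumption}
$L$ is closed, connected, oriented, spin and weakly unobstructed, that is, it
admits a weak bounding cochain in the sense of~\cite{FOOO,AFOOO}.
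\end{assumption}

Weak unobstructedness is automatic for oriented spin Lagrangians that are
monotone or are rational homology spheres (see~\cite{FOOO} and~\cite[\S1.2]{Sa}).

The only coefficient we need is the \emph{quantum Euler class} $\E\in QH(M)$
of~\cite{Abr}. It is the even class defined by
\[
\langle \E,a\rangle=\str\bigl(a*{-}\colon QH(M)\to QH(M)\bigr),
\]
where $\str$ is the supertrace. Let $b_{\ev}(L)$ be the sum of the even Betti
numbers of $L$.

\begin{mainthm}\label{t:eq}
Let $L\subset M$ satisfy Assumption~$\mathscr U$ and put
$r=\lfloor\sqrt{b_{\ev}(L)-1}\rfloor$. Then
\begin{equation}\label{eq:main}
[L]*\prod_{k=1}^{r}\bigl([L]^{*2}-\varepsilon k^2\,\E\bigr)=0 .
\end{equation}
If $b_{\ev}(L)\leq4$, or if the even part of $HF(L,L)$ is commutative, then
\begin{equation}\label{eq:cubic}
[L]^{*3}=\varepsilon\,\E*[L].
\end{equation}
\end{mainthm}

A finer statement is proved in~\S\ref{s:eq}. It shows, for example, that the
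nilpotent part of $[L]$ always has cube zero. Thus $[L]^{*3}=0$ whenever
$QH(M)$ has no field factor.

\subsection{Sharpness}
One might hope that the cubic~\eqref{eq:cubic} holds for every connected
monotone spin Lagrangian. Our second result shows that it does not, and that
every factor in~\eqref{eq:main} is needed. Let $Q^n\subset\CP^{n+1}$ be the
smooth quadric with its monotone K\"ahler form, and $S\subset Q^n$ the standard
Lagrangian sphere.

\begin{mainthm}\label{t:sharp}
Let $m\geq1$. For all sufficiently large even $n$ there is a closed, connected,
oriented, spin, monotone embedded Lagrangian $L\subset Q^n$ with
\[
[L]=m[S],\qquad \dim H^*(L;\mathbb{Q})\leq 28m^2 .
\]
For a finite set $K$ of positive integers, the product
$[L]*\prod_{k\in K}([L]^{*2}-\varepsilon k^2\E)$ vanishes if and only if $m\in K$.
\end{mainthm}

In particular no single equation of this form holds for all monotone spin
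Lagrangians, and the number $r$ in Theorem~\ref{t:eq} is optimal up to a factor
of $6$. The hypotheses of Theorem~\ref{t:eq} are needed as well.

\begin{mainthm}\label{t:hyp}
The monotone manifold $\CP^2\times\CP^2$ contains closed connected oriented
embedded Lagrangians $L_1$ and $L_2$, with $L_1$ monotone and $L_2$ spin, such that
\[
[L_i]*\prod_{k=1}^{r}\bigl([L_i]^{*2}-\varepsilon k^2\E\bigr)\neq0
\qquad\text{for all } r\geq1,\ i=1,2.
\]
\end{mainthm}

\subsection{Spheres}
For spheres, Theorem~\ref{t:eq} identifies the constant of~\cite{BM} as an
eigenvalue of an operator that does not depend on the sphere.

\begin{maincor}\label{c:spheres}
Let $S,S'\subset M$ be oriented spin Lagrangian rational homology spheres. There
is a unique $\gamma_S\in\Lambda$ with
\[
[S]^{*3}=\gamma_S[S],\qquad\text{and it satisfies}\qquad
\E*[S]=\varepsilon\gamma_S[S].
\]
If $[S]\cdot[S']\neq0$ then $\gamma_S=\gamma_{S'}$. If $[S]\cdot[S']=\pm1$ then
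$\gamma_S=\langle[S]*[S'],[S']\rangle^2$.
\end{maincor}

The last two assertions replace the geometric hypothesis
of~\cite[Corollary F]{BM}, a single transverse intersection point, by a
homological one. As an illustration take the monotone two-point blow-up of
$\CP^2$ and set the quantum variable to $1$. The multiplication table
in~\cite[\S5]{BM} gives $\E=5[\mathrm{pt}]-H$ and
$\E*(E_1-E_2)=-5(E_1-E_2)$. This recovers the value $\gamma_S=5$ found there.

\begin{remsnonum}
\begin{enumerate}
\item The use of the Cardy relation in this problem is due to Sanda~\cite{Sa}. He
derived the equation $[S]^{*3}=\gamma_S[S]$ for spin rational homology spheres,
without monotonicity, from properties of the Fukaya category whose construction
has since appeared in~\cite{AFOOO}. Kawamoto~\cite{Ka} studied configurations of
spheres through the resulting idempotents. For monotone Lagrangians,
Piccirilli~\cite[Corollary 2.6]{Pi} recently showed that the part of the Floer
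algebra lying over a field factor is a simple superalgebra. This is one step in
our proof of Theorem~\ref{t:eq}, and we include the short argument.

\item Theorem~\ref{t:eq} is an algebraic consequence of four properties of Floer
theory, which we quote in~\S\ref{s:floer}. In the non-monotone case they rest
on the preprint~\cite{AFOOO}. The constructions for Theorems~\ref{t:sharp}
and~\ref{t:hyp} use no holomorphic curves.

\item The proof of Theorem~\ref{t:sharp} gives closed connected monotone
Lagrangians in $T^*S^n$ of degree $m$ over the zero section, for every even
$n\geq\max(4,m+1)$. By contrast, closed connected exact Lagrangians have degree
$\pm1$~\cite{Ab,Kr}. See~\cite{AD} for the Floer theory of monotone Lagrangians
in $T^*S^n$.

\item We do not determine the smallest $n$ allowed in Theorem~\ref{t:sharp}, nor
whether the bound $b_{\ev}(L)\leq 4$ for~\eqref{eq:cubic} can be raised.
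\end{enumerate}
\end{remsnonum}

\subsection*{Organization of the paper}
Section~\ref{s:floer} states the facts we quote. Theorem~\ref{t:eq} and
Corollary~\ref{c:spheres} are proved in~\S\ref{s:eq}. In~\S\ref{s:surgery} we
give a criterion for a union of graphs in $T^*S^n$ to have a monotone smoothing.
In~\S\ref{s:examples} we construct graphs meeting this criterion and prove
Theorem~\ref{t:sharp}. Theorem~\ref{t:hyp} is proved in~\S\ref{s:obstructed}.

\section{Floer theoretic background}\label{s:floer}

The field $\Lambda$ is algebraically closed of characteristic $0$, and all
algebras are $\Z/2$-graded. The even part $\mathcal R=QH^{\ev}(M)$ is a
finite-dimensional commutative algebra. The Poincar\'e pairing is nondegenerate
on it and satisfies $\langle a*a',a''\rangle=\langle a,a'*a''\rangle$.

Let $L$ satisfy Assumption~$\mathscr U$. Fix a spin structure and a weak bounding
cochain, and put $A=HF(L,L)$. This is a unital associative algebra, possibly zero.
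It is the cohomology of an odd differential on $H^*(L;\Lambda)$, so
$\dim A^{\ev}\leq b_{\ev}(L)$. We use the following facts.
\begin{enumerate}[(F1)]
\item There is a linear map $\tr\colon A\to\Lambda$, zero on odd elements, such
that the pairing $(x,y)\mapsto\tr(xy)$ is nondegenerate.
\item The closed-open map $\CO\colon\mathcal R\to A^{\ev}$ is a unital algebra
homomorphism with image in the center of $A$.
\item The open-closed map $\OC\colon A^{\ev}\to\mathcal R$ satisfies
$\langle\OC(x),a\rangle=\tr(x\,\CO(a))$ and $\OC(1)=[L]$.
\item (Cardy relation.) For $x,y\in A^{\ev}$,
\[
\langle\OC(x),\OC(y)\rangle=\varepsilon\str(A\ni z\mapsto xzy).
\]
\end{enumerate}
These are the length-zero parts of the standard properties of the open-closed and
closed-open maps, as listed in~\cite[\S2.4, \S4.1]{Sa}. For monotone Lagrangians
see~\cite{BC,Sh} and~\cite[\S2]{Pi}. For general $M$ and $L$
see~\cite[Theorem 1.1, \S\S15--17, \S\S20--21]{AFOOO}. The sign in (F4) depends
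only on $n$. It is fixed by the case $x=y=1$, which reads
$\langle[L],[L]\rangle=\varepsilon\chi(L)$.

Pairing with an arbitrary element of $\mathcal R$ and using (F2) and (F3) gives
\begin{equation}\label{eq:module}
\OC(\CO(a)x)=a*\OC(x)\qquad(a\in\mathcal R,\ x\in A^{\ev}).
\end{equation}

\section{The universal equation}\label{s:eq}

We first prove a more precise version of Theorem~\ref{t:eq}. Write
$\mathcal R=\bigoplus_e e*\mathcal R$, where $e$ runs over the primitive
idempotents. Each summand is a local algebra with residue field $\Lambda$.

\begin{thm}\label{t:local}
Let $L$ satisfy Assumption~$\mathscr U$ and let $e$ be a primitive idempotent.
\begin{enumerate}
\item If $e*[L]$ is nilpotent, then $e*[L]^{*3}=0$ and $e*\E*[L]=0$.
\item Otherwise $e*QH(M)=\Lambda e$, and $\CO(e)A\cong\End(\Lambda^{p|p'})$ for
some $p,p'\geq0$. The integer $m_e=|p-p'|$ satisfies
$1\leq m_e^2\leq b_{\ev}(L)-1$, and
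\[
e*[L]^{*2}=\varepsilon\, m_e^2\; e*\E .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathfrak n\subset\mathcal R$ be the ideal of nilpotent elements.
By~\eqref{eq:module} and (F4),
\begin{equation}\label{eq:square}
\langle[L]^{*2},a\rangle=\langle\OC(\CO(a)),\OC(1)\rangle
=\varepsilon\str\bigl(z\mapsto \CO(a)z\bigr)\qquad(a\in\mathcal R).
\end{equation}
Nilpotent even operators have supertrace zero. Hence both $[L]^{*2}$ and $\E$ are
orthogonal to $\mathfrak n$. As $\mathfrak n$ is an ideal and the pairing is
nondegenerate,
\begin{equation}\label{eq:socle}
\mathfrak n*[L]^{*2}=0,\qquad \mathfrak n*\E=0 .
\end{equation}
This proves (1).

Suppose that $e*[L]$ is not nilpotent. Then it is invertible in
$e*\mathcal R$, so~\eqref{eq:socle} gives $e*\mathfrak n=0$ and
$e*\mathcal R=\Lambda e$. A product of two odd elements of $e*QH(M)$ is even and
nilpotent, hence zero. By nondegeneracy of the pairing there are no nonzero odd
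elements, and $e*QH(M)=\Lambda e$. Put
$\theta=\langle e,e\rangle=\langle e,1\rangle\neq0$. Since
$\langle\E,e\rangle=1$, we have $e*\E=\theta^{-1}e$.

The algebra $B=\CO(e)A$ is a direct factor of $A$, with unit $1_B=\CO(e)$. For
$x\in B^{\ev}$, equation~\eqref{eq:module} shows that $\OC(x)\in\Lambda e$, and
then (F3) gives $\OC(x)=\theta^{-1}\tr(x)\,e$. In particular
\begin{equation}\label{eq:eL}
e*[L]=\theta^{-1}\tr(1_B)\,e,
\end{equation}
so $\tr(1_B)\neq0$. The Cardy relation becomes
\begin{equation}\label{eq:rankone}
\str(B\ni z\mapsto xzy)=\varepsilon\theta^{-1}\tr(x)\tr(y)
\qquad(x,y\in B^{\ev}).
\end{equation}

The Jacobson radical $J$ of $B$ is a graded nilpotent ideal. Taking $x\in J$ even
and $y=1_B$ in~\eqref{eq:rankone} shows that $\tr$ vanishes on $J$. By (F1),
$J=0$, so $B$ is a product of matrix algebras. Suppose that $B=B_1\times B_2$
with $B_1,B_2$ nonzero graded ideals. By (F1) there are even $x\in B_1$ and
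$y\in B_2$ with nonzero traces. But $xzy=0$ for all $z$, which
contradicts~\eqref{eq:rankone}. Thus the parity automorphism permutes the simple
factors of $B$ transitively.

Taking $x=y=1_B$ in~\eqref{eq:rankone} gives
\begin{equation}\label{eq:sdim}
\dim B^{\ev}-\dim B^{\mathrm{odd}}=\varepsilon\theta^{-1}\tr(1_B)^2\neq0 .
\end{equation}
If there were two simple factors, exchanged by the parity automorphism, the left
side would be zero. So $B$ is a matrix algebra. Its parity automorphism is an
inner involution, whence $B\cong\End(\Lambda^{p|p'})$. The left side
of~\eqref{eq:sdim} is then $m_e^2$, and~\eqref{eq:eL} yields
$e*[L]^{*2}=\varepsilon m_e^2\theta^{-1}e=\varepsilon m_e^2\,e*\E$.

Finally, $\tr(1)=\langle[L],1\rangle=0$, so $1_B\neq1$. Therefore
$m_e^2\leq\dim B^{\ev}\leq b_{\ev}(L)-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:eq}}
Since $b_{\ev}(L)\geq2$ we have $r\geq1$. Multiply the left side
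of~\eqref{eq:main} by a primitive idempotent $e$. In case (1) of
Theorem~\ref{t:local}, $e*[L]$ annihilates every factor of the product. In case
(2), $e$ annihilates the factor with $k=m_e\leq r$. This proves~\eqref{eq:main}.
The same argument gives~\eqref{eq:cubic} if all the $m_e$ equal $1$. That is so
when $b_{\ev}(L)\leq4$. It is also so when $A^{\ev}$ is commutative, because then
$p,p'\leq1$. \qed

\subsection{Proof of Corollary~\ref{c:spheres}}
Here $A=A^{\ev}$ has dimension $2$, and $[S]\neq0$, which gives uniqueness. If
$[S]$ is nilpotent, Theorem~\ref{t:local} gives $[S]^{*3}=\E*[S]=0$, so
$\gamma_S=0$.

Otherwise case (2) occurs for some $e$, and $A\cong\Lambda\times\Lambda$. Exactly
one other primitive idempotent $e'$ has $\CO(e')\neq0$, so
$[S]=e*[S]+e'*[S]$ by~\eqref{eq:module}. As $\CO(\mathfrak n)=0$, we also have
$\mathfrak n*[S]=0$. By~\eqref{eq:square},
$\langle[S]^{*2},e\rangle=\langle[S]^{*2},e'\rangle=\varepsilon$. Thus
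$e'*[S]\notin\mathfrak n$, and case (2) occurs for $e'$ too. Write
$[S]=ce+c'e'$, $\theta=\langle e,1\rangle$ and $\theta'=\langle e',1\rangle$. Then
$c^2\theta=c'^2\theta'=\varepsilon$, while $\langle[S],1\rangle=0$ gives
$c\theta=-c'\theta'$. Hence $c'=-c$ and $\theta'=\theta$. So
\begin{equation}\label{eq:root}
[S]=c\,(e-e'),\qquad [S]^{*3}=\gamma_S[S],\qquad \gamma_S=c^2=\varepsilon/\theta .
\end{equation}
Equation~\eqref{eq:cubic} now gives $\E*[S]=\varepsilon\gamma_S[S]$.

Multiplication by $\E$ is self-adjoint, so
$(\gamma_S-\gamma_{S'})\langle[S],[S']\rangle=0$. Suppose that
$\langle[S],[S']\rangle=\pm1$. If $\gamma_S=0$, then $[S]\in\mathfrak n$ and
$[S]*[S']^{*2}=0$ by~\eqref{eq:socle}. If $\gamma_S\neq0$, the
expressions~\eqref{eq:root} for $S$ and $S'$ have exactly one idempotent in
common, and $\langle[S]*[S'],[S']\rangle=\pm c^3\theta=\pm c$. In both cases
$\gamma_S=\langle[S]*[S'],[S']\rangle^2$. \qed

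\section{Lagrangian surgery and monotonicity}\label{s:surgery}

We use Polterovich's surgery~\cite{Po} in families, along clean intersections
(compare~\cite{MW}). We give the model explicitly, since its exact effect on
action and Maslov index is needed.

A cotangent bundle carries the forms $\lambda=\xi\,dy$ and $\omega=d\lambda$.
Maslov indices $\mu$ are taken relative to the vertical distribution. Our sign
convention is the one for which a circle in $T^*\R$ with $\int\lambda>0$ has
$\mu=2$. Thus a line in the $(y,\xi)$-plane contributes $+1$ when it turns
clockwise through the vertical.

We call a closed connected critical submanifold $D$ of a function $h$
\emph{standard of type $(k_-,k_+)$} if $c=k_-+k_+\geq2$ and $D$ has a
neighborhood $D\times B^c$ on which
\[
h=a+\tfrac12\langle\Theta y,y\rangle,\qquad y\in B^c\subset\R^c .
\]
Here $a$ is the critical value and $\Theta$ is diagonal, with $k_-$ entries $-1$
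and $k_+$ entries $+1$. We call $D$ \emph{odd} if $k_-$ or $k_+$ is odd. For an
odd $D$ put
\[
(s_D,\mu_D)=\begin{cases}(+1,\ 1-k_-)&\text{if $k_-$ is odd},\\
(-1,\ k_+-1)&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{l:handle}
Let $g_0,g_1$ be functions on an oriented spin manifold, and let $\Gamma_i$ be the
graph of $dg_i$. Let $D$ be an odd standard critical submanifold of $g_1-g_0$,
with value $a$. For all small $\delta>0$, the corresponding component of
$\Gamma_0\cap\Gamma_1$ can be removed by inserting an embedded Lagrangian handle
$D\times S^{c-1}\times[0,1]$, contained in any prescribed neighborhood of that
component, with the following properties.
\begin{enumerate}
\item The orientations and spin structures pulled back from the base extend over
the handle.
\item A path through the handle, from the point of $\Gamma_0$ over $x_0$ to the
point of $\Gamma_1$ over $x_1$, has Maslov index $\mu_D$ and
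\[
\int\lambda=g_1(x_1)-g_0(x_0)-(a+s_D\delta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fiberwise translation by $-dg_0$ preserves the vertical distribution and changes
$\lambda$ by $dg_0$, so we may assume that $g_0=0$. The two graphs are then
products of the zero section of $T^*D$ with the planes $\{\xi=0\}$ and
$\{\xi=\Theta y\}$ in $T^*\R^c$. We work in the second factor and write $s=s_D$.

Let $(\alpha(t),\beta(t))$ be a smooth embedded curve in the closed first
quadrant, with $\alpha'\leq0\leq\beta'$. We take it to start along the
$\alpha$-axis, to end along the $\beta$-axis, and to cut off a small region of
area $\delta$ at the origin. The handle is given by
\[
y=\alpha v+s\beta\,\Theta v,\qquad \xi=s\beta v,\qquad v\in S^{c-1}.
\]
It is embedded, since $(y-\Theta\xi,\xi)=(\alpha v,s\beta v)$, and its ends lie on
the two planes. On the handle
\[
\lambda=s\beta\,d\alpha+d\bigl(\tfrac12\beta^2\langle\Theta v,v\rangle\bigr).
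\]
This form is exact, so the handle is Lagrangian. Since
$\int\beta\,d\alpha=-\delta$, the formula for $\int\lambda$ follows.

Every loop in the handle is homotopic to a loop in $\Gamma_0$, so the Maslov index
may be computed along any one path. Keep $v$ fixed, with $\Theta v=-sv$. The
tangent space then splits as a sum of lines, one for each vector of an orthonormal
eigenbasis of $\Theta$ containing $v$. The line belonging to $v$ is spanned by
$(\alpha'-\beta',s\beta')$, and those belonging to eigenvectors with eigenvalue
$s$ are spanned by $(\alpha+\beta,s\beta)$. These are never vertical. The
remaining lines are spanned by $(\alpha-\beta,s\beta)$. If $s=1$, there are
$k_--1$ of them and each turns counterclockwise through the vertical once. If
$s=-1$, there are $k_+-1$ of them and each turns clockwise through it once. The
total is $\mu_D$.

Topologically, we have removed $D\times B^c$ from both sheets and glued the
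boundaries by $(x,v)\mapsto(x,s\Theta v)$. As $\det(s\Theta)=-1$, the orientations
match. The frames of the two sheets differ along the gluing locus by $s\Theta$
composed with the reflection in $v^\perp$. This map $S^{c-1}\to SO(c)$ lifts to
$Spin(c)$, because the reflection is covered by $v\in Pin(c)$. So the spin
structures match too.
\end{proof}

\begin{prop}\label{p:smoothing}
Let $g_1,\dots,g_m$ be functions on $S^n$ with the following properties.
\begin{enumerate}[(i)]
\item There is no point at which three of the differentials $dg_j$ agree.
\item For $i<j$, the critical set of $g_j-g_i$ is a finite disjoint union of odd
standard submanifolds $D$, and the critical value of $D$ is $-\mu_D$.
\end{enumerate}
Then every neighborhood of the union of the graphs of the $dg_j$ contains a
closed, connected, oriented, spin embedded Lagrangian $L$, of degree $m$ over
$S^n$, with $[\lambda|_L]=\mu$ in $H^1(L;\R)$. Moreover
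\begin{equation}\label{eq:betti}
b(L)\leq2m+4\sum_D b(D),
\end{equation}
where $b$ denotes the total Betti number and $D$ runs over the critical
submanifolds of all pairs $i<j$.
\end{prop}

\begin{proof}
By (i), the critical sets of two different pairs with a common index are disjoint.
For each $D$ choose a cut-off function $\rho_D$ equal to $1$ near $D$. Take the
supports to be disjoint whenever the corresponding pairs have an index in common.
If $D$ belongs to the pair $i<j$, subtract $s_D\delta\rho_D$ from $g_j$. On the
support of $d\rho_D$, the differential $dg_j$ differs from all the other $dg_l$.
So for small $\delta$ the critical sets do not change, and the critical value of
$D$ becomes $-\mu_D-s_D\delta$.

The intersection components are pairwise disjoint in $T^*S^n$, and each lies on
just two graphs. Apply Lemma~\ref{l:handle} to all of them, with this $\delta$.
The result $L$ is embedded, oriented and spin, and has degree $m$. It is connected,
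since any two graphs intersect and each $D$ has codimension at least $2$.

A loop in $L$ is homotopic to a concatenation of paths in the graphs and paths
through handles. A path in the $j$th graph has Maslov index $0$, and its action
is the increment of $g_j$. These increments cancel against the terms
$g_1(x_1)-g_0(x_0)$ of Lemma~\ref{l:handle}. What remains is a contribution
$\pm\mu_D$, to both $\int\lambda$ and $\mu$, for each passage through a handle.
Hence $[\lambda|_L]=\mu$.

By Alexander duality, the $m$ spheres with the sets $D$ removed have total Betti
number at most $2m+2\sum b(D)$. By the Mayer--Vietoris sequence, gluing along the
sets $D\times S^{c-1}$ adds at most $2\sum b(D)$.
\end{proof}

\section{Examples: multiples of the vanishing sphere}\label{s:examples}

Fix $m\geq1$ and an even integer $d\geq\max(2,m-1)$. The aim of this section is
the following statement.

\begin{prop}\label{p:functions}
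There is a constant $C=C(m,d)$ such that, for every even $n\geq d+2$, there are
functions $g_1,\dots,g_m$ on the unit sphere $S^n$ which satisfy the hypotheses of
Proposition~\ref{p:smoothing} and have $|dg_j|\leq C$. The critical set of each
difference $g_j-g_i$ has total Betti number $14$.
\end{prop}

Here is the idea. Roughly, $g_j$ is the product of a fixed function $F$ and a
linear function $\langle\tau_j,u\rangle$, where the $\tau_j$ are the vertices of a
regular simplex. All differences then have the same extreme values. We choose $F$
so that the extrema are attained along spheres of odd codimension $d+1$. This
codimension does not depend on $n$, so the functions stay bounded as $n$ grows,
and the resulting Lagrangian eventually fits into the quadric.

\subsection{The function $F$}
Put $N=n-d$ and write points of $S^n$ as
\[
(u,x,z)\in\R^d\times\R\times\R^N,\qquad R(z)=\sqrt{1-|z|^2}.
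\]
Let $p=(\frac12,0,\dots,0)\in\R^N$. On the open unit ball define
\[
\sigma_\pm(z)=\frac{|z\mp p|^2}{1-|z|^2}.
\]
The function $\sigma_\pm$ is proper, its only critical point is $\pm p$, and its
other level sets are round spheres. With $\sigma_0=\frac1{10}$, the sets
$\{\sigma_+\leq2\sigma_0\}$ and $\{\sigma_-\leq2\sigma_0\}$ are disjoint. Choose a
smooth function $\zeta\geq0$ on $[0,\infty)$ with $\zeta>1$ on $[0,\sigma_0)$,
$\zeta<1$ on $(\sigma_0,\infty)$, $\zeta'(\sigma_0)<0$, and $\zeta=0$ on
$[2\sigma_0,\infty)$. Put
\[
w(z)=\zeta(\sigma_-(z))-\zeta(\sigma_+(z)),\qquad F=x+R(z)\,w(z).
\]
Since $w$ has compact support in the open ball, $F$ is smooth on $S^n$.

\begin{lem}\label{l:regular}
For every nonzero $\tau\in\R^d$, the forms $dF$ and $d\langle\tau,u\rangle$ are
linearly independent along $\{F=0=\langle\tau,u\rangle\}$. Moreover $dF\neq0$
along $\{F=0\}$.
\end{lem}

\begin{proof}
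We show that $0$ is a regular value of $F$ on the great sphere
$\{\langle\tau,u\rangle=0\}$. This gives both claims, because $d\geq2$ and so
every point lies on such a great sphere.

At a zero of $F$ with $u\neq0$, we can vary $x$ and rescale $u$, keeping $z$
fixed. At a point with $R=0$, we have $F=x$ nearby and $\partial_x$ is tangent to
the great sphere. At the remaining zeros $u=0$ and $x=\pm R\neq0$. There $z$ is a
local coordinate on the sphere $\{u=0\}$, on which $F=R(w\pm1)$. The equation
$w=\mp1$ means that $\sigma_\pm=\sigma_0$, and there $dw\neq0$.
\end{proof}

\begin{lem}\label{l:cores}
There are smooth positive functions $\varphi_\pm(z)$ on the closed unit ball with
the following property. For every unit vector $\tau\in\R^d$, the critical set of
$\varphi_\pm F\langle\tau,u\rangle$ in $\{\pm F>0\}$ consists of two standard
$(N-1)$-spheres. One has type $(d+1,0)$ and value $d$, and the other has type
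$(0,d+1)$ and value $-d$. On both, $u$ is a nonzero multiple of $\tau$.
\end{lem}

\begin{proof}
The map $(x,z)\mapsto(-x,-z)$ changes the sign of $F$, so it suffices to construct
$\varphi=\varphi_+$ and put $\varphi_-(z)=\varphi_+(-z)$. On $\{F>0\}$ we have
$R>0$ and $w>-1$; the latter means $\sigma_+>\sigma_0$. Write
$(u,x)=R\,(\hat u,\hat x)$ with $(\hat u,\hat x)\in S^d$. Then
\[
\varphi F\langle\tau,u\rangle=\varphi R^2\,(\hat x+w)\langle\tau,\hat u\rangle .
\]

Fix $t>-1$ and consider $(\hat x+t)\langle\tau,\hat u\rangle$ on
$\{\hat x+t>0\}\subset S^d$. At a critical point, $\hat u$ is a nonzero multiple of
$\tau$ and $\hat x(\hat x+t)=1-\hat x^2$. This forces $\hat x>0$ and determines
$\hat x$. So there are exactly two critical points, with values $\pm P(t)$, where
\[
P(t)=\max_{|\hat x|\leq 1}\,(\hat x+t)\sqrt{1-\hat x^2}.
\]
They are a nondegenerate maximum and minimum, because
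$\log\bigl((\hat x+t)\sqrt{1-\hat x^2}\bigr)$ has negative second derivative. The
function $P$ is smooth and positive, $P'>0$, and $P(t)\to0$ as $t\to-1$.

Choose a smooth function $\kappa\colon(\sigma_0,\infty)\to(0,d]$ whose only
critical point is a nondegenerate maximum with value $d$, such that
$\kappa(\sigma)=P(-\zeta(\sigma))$ near $\sigma_0$ and $\kappa(\sigma)=1/\sigma$
for large $\sigma$. This is possible because $P(-\zeta(\sigma))$ has positive
derivative near $\sigma_0$ and tends to $0$ there. On $\{\sigma_+>\sigma_0\}$ put
\[
\varphi=\frac{\kappa(\sigma_+)}{R^2P(w)}.
\]
Near $\{\sigma_+=\sigma_0\}$ this equals $R^{-2}$, and near $\{|z|=1\}$ it equals
$(P(0)|z-p|^2)^{-1}$. These formulas extend $\varphi$ to a smooth positive function
on the closed ball.

For fixed $z$, the two critical values of $\varphi F\langle\tau,u\rangle$ are now
$\pm\kappa(\sigma_+(z))$. Hence the critical set consists of a Morse--Bott maximum
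and a Morse--Bott minimum, both lying over one level sphere of $\sigma_+$. Each is
the graph of a map from that sphere to an arc in $S^d$, so its normal bundle is
trivial, of rank $d+1$. By the Morse--Bott lemma both are standard.
\end{proof}

\subsection{Proof of Proposition~\ref{p:functions}}
Let $\tau_1,\dots,\tau_m\in\R^d$ be the vertices of a regular simplex with edges
of length $1$. As $d\geq2$, there are smooth paths $\tau_j(t)$, $t\in[0,1]$,
pairwise distinct for each $t$, with $\tau_j(0)=(j,0,\dots,0)$ and
$\tau_j(1)=\tau_j$. For $\nu\geq0$ define functions on $S^n$ by
\[
\ell_j^\pm(t)=(1-t+t\varphi_\pm)\bigl(\langle\tau_j(t),u\rangle-(1-t)\nu j^2\bigr).
\]
Below, $\ell$ stands for any of the differences $\ell_j^\pm(t)-\ell_i^\pm(t)$ with
$i<j$, and $d\ell$ is taken at fixed $t$.

When $\nu=0$, Lemma~\ref{l:regular} shows that $dF$ and $d\ell$ are independent
along $\{F=\ell=0\}$, for every $t$. By compactness we can fix small $\nu>0$ and
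$\eta>0$ such that
\begin{equation}\label{eq:indep}
dF\neq0\ \text{ if }|F|\leq\eta,\qquad
dF\wedge d\ell\neq0\ \text{ if }|F|\leq\eta\text{ and }|\ell|\leq\eta .
\end{equation}
Let $0<\eta'<\eta$ be small enough that the spheres of Lemma~\ref{l:cores} lie in
$\{|F|>\eta'\}$. Choose a smooth $\psi\colon[0,\infty)\to[0,1]$ with $\psi=0$ near
$0$, $\psi=1$ on $[\eta',\infty)$, and $|f\psi'(f)|\leq\eta'$ for all $f$. A slowly
varying function of $\log f$ will do. Define
\[
g_j=F\cdot\ell_j^\pm\bigl(\psi(|F|)\bigr)\qquad\text{on }\{\pm F\geq0\}.
\]
Near $\{F=0\}$ this equals $F\cdot(ju_1-\nu j^2)$, so $g_j$ is smooth. We find the
critical points of $h=g_j-g_i$, $i<j$, in three regions.

\emph{The region $|F|\geq\eta'$.} Here
$h=\varphi_\pm F\langle\tau_j-\tau_i,u\rangle$. By Lemma~\ref{l:cores} the critical
set consists of four spheres. The maxima have $\mu_D=-d$ and value $d$, and the
minima have $\mu_D=d$ and value $-d$. They are odd because $d$ is even.

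\emph{The region $0<|F|\leq\eta'$.} Here
\[
dh=\bigl(\ell+|F|\,\psi'(|F|)\,\partial_t\ell\bigr)\,dF+F\,d\ell .
\]
If $|\ell|\leq\eta$, this is nonzero by~\eqref{eq:indep}. If $|\ell|>\eta$, it
equals $\ell\,dF+O(\eta')$, which is nonzero once $\eta'$ is small. So there are no
critical points.

\emph{The hypersurface $F=0$.} Nearby, $h=(j-i)F\cdot(u_1-\nu(i+j))$. The critical
set is
\[
B_{ij}=\{F=0,\ u_1=\nu(i+j)\}.
\]
By~\eqref{eq:indep} the two factors of $h$ are normal coordinates along $B_{ij}$.
So $B_{ij}$ is standard of type $(1,1)$, with $\mu_D=0$ and value $0$.

This proves hypothesis (ii) of Proposition~\ref{p:smoothing}. For (i), suppose that
$dg_i=dg_j=dg_l$ at some point, with $i,j,l$ distinct. If $F=0$ there, then
$i+j=i+l$. If $F\neq0$, then $u\neq0$ is parallel to both $\tau_j-\tau_i$ and
$\tau_l-\tau_i$. Both are impossible.

For small $\nu$, the manifold $B_{ij}$ is diffeomorphic to $\{F=u_1=0\}$.
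Eliminating $x$ identifies the latter with the boundary of the compact domain
\[
\{(u',z)\in\R^{d-1}\times\R^N:\ |z|\leq1,\ |u'|^2\leq R^2(1-w^2)\}.
\]
This domain retracts onto $\{|z|\leq 1,\ |w|\leq1\}$, a ball with two open balls
removed, whose total Betti number is $3$. By Alexander duality $b(B_{ij})=6$.
Together with the four spheres this gives $14$.

It remains to check uniformity in $n$. All our functions are given by formulas in
$u$, $x$, $z_1$ and $|z|^2$ that do not involve $N$. A rotation of
$(z_2,\dots,z_N)$ moves any point into the sphere
$S^{d+2}=\{z_3=\dots=z_N=0\}$, and along this sphere their gradients are tangent
to it. Hence the choices of $\nu,\eta,\eta',\psi$ made for $N=2$ work for every
$N$, and $\max|dg_j|$ does not depend on $N$. \qed

\subsection{Proof of Theorem~\ref{t:sharp}}
Let $n\geq4$. Normalize the form on $Q^n=\{\sum Z_k^2=0\}$ so that a line has area
$2n$. A line has Chern number $n$, so $[\omega]=2c_1$. Put $r_0=n/\pi$ and regard
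$T^*S^n$ as $\{(y,\xi)\in\R^{n+1}\times\R^{n+1}:|y|=1,\ \xi\perp y\}$. The map
\[
(y,\xi)\longmapsto r_0^{-1/2}\Bigl(r_0y-i\xi,\ -i\sqrt{r_0^2-|\xi|^2}\Bigr)
\in\mathbb{C}^{n+2},\qquad |\xi|<r_0,
\]
pulls the standard form back to $d\lambda$. Its image lies in the cone over $Q^n$
and in the sphere $|Z|^2=2r_0$, and meets each Hopf circle at most once. The
reduction of this sphere has lines of area $2\pi r_0=2n$. We thus obtain the usual
symplectic embedding of $\{|\xi|<n/\pi\}$ into $Q^n$, taking the zero section
to $S$.

Let $n\geq d+2$ be even with $n/\pi>C$. Propositions~\ref{p:smoothing}
and~\ref{p:functions} give a closed, connected, oriented, spin Lagrangian
$L\subset\{|\xi|<n/\pi\}\subset Q^n$ with $[L]=m[S]$ and
\[
b(L)\leq2m+4\cdot14\binom m2\leq28m^2 .
\]
Every loop in $L$ bounds a disk in $\{|\xi|<n/\pi\}$, and on such a disk
$\omega=\mu$ because $[\lambda|_L]=\mu$. Any other disk in $Q^n$ with the same
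boundary differs from it by a sphere, on which $\omega=2c_1=\mu$. So $L$ is
monotone.

Finally, $\gamma_S\neq0$ for the sphere in the quadric; it is $\pm4$ times a power
of the quantum variable~\cite[\S1.3.2]{BM}. By Corollary~\ref{c:spheres},
\[
[L]*\prod_{k\in K}\bigl([L]^{*2}-\varepsilon k^2\E\bigr)
=\Bigl(\prod_{k\in K}(m^2-k^2)\gamma_S\Bigr)[L],
\]
and this vanishes exactly when $m\in K$. \qed

\section{Non-spin and obstructed Lagrangians}\label{s:obstructed}

In even dimensions, Polterovich surgery removes double points of only one sign
while preserving the orientation. The functions of~\S\ref{s:examples} remove
those of the other sign. The following statement is close in spirit to the
$h$-principle of~\cite{EEMS}, but its proof is direct.

\begin{prop}\label{p:embed}
Let $n\geq4$ be even. The homology class of a Lagrangian immersion of a closed
connected oriented spin manifold into $M^{2n}$ is represented by an embedded
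Lagrangian that is also closed, connected, oriented and spin.
\end{prop}

\begin{proof}
Proposition~\ref{p:functions}, with $m=d=2$, gives a function $g_2-g_1$ on $S^n$
all of whose critical submanifolds are standard and odd. Near a regular point
create a pair of nondegenerate critical points, of indices $n-1$ and $n$. The first
is odd. Remove a small Morse ball around the second. What remains is a closed
$n$-ball, on which the function is constant along the boundary and increases
outward. Extending radially, we obtain a function $H$ on $\R^n$ which equals
$\frac12|y|^2$ plus a constant outside a compact set, and all of whose critical
submanifolds are standard and odd.

After a perturbation, the immersion has only transverse double points. Near each
one choose Darboux coordinates in which the two branches are the zero section and
the graph of $d(\frac12|y|^2)$. Suppose first that the branches induce opposite
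orientations on the base. Then the handle from the proof of Lemma~\ref{l:handle},
with $D$ a point, $\Theta$ the identity and $s=1$, respects the orientations. This
is ordinary Polterovich surgery, and the result is spin.

Suppose instead that they induce the same orientation. Replace the second branch
by the graph of the differential of $t^2H(y/t)$, with $t>0$ small, and apply
Lemma~\ref{l:handle} to each intersection component.

All these changes take place in small balls in $M$, so they preserve the homology
class. They also preserve connectedness.
\end{proof}

\subsection{Proof of Theorem~\ref{t:hyp}}
Let $M=\CP^2\times\CP^2$, with equal forms on the factors, so that
$\varepsilon=1$. If $x,y$ are the hyperplane classes, then
\[
QH(M)=\Lambda[x,y]/(x^3-q,\ y^3-q),\qquad \E=9x^2y^2,
\]
for some nonzero $q\in\Lambda$. The antidiagonal $L_1=\{(z,\bar z)\}\cong\CP^2$ is
simply connected, hence monotone, and $[L_1]=x^2-xy+y^2$. The homomorphism
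$QH(M)\to\Lambda$ sending both $x$ and $y$ to the same cube root of $q$ takes
$[L_1]$ to $q^{2/3}$ and $\E$ to $9q^{4/3}$. Thus for a class $a=j[L_1]$ it takes
$a*\prod_{k=1}^r(a^{*2}-k^2\E)$ to
\[
jq^{2/3}\prod_{k=1}^r(j^2-9k^2)\,q^{4/3}.
\]
This is nonzero whenever $3\nmid j$. The case $j=1$ proves the claim for $L_1$.

It remains to represent such a multiple by a spin Lagrangian. Let $X$ be a K3
surface. It is spin, $p_1(X)=-48$, and it has a class $c\in H^2(X;\Z)$ with
$c^2=-16$. This class is induced by a map $f\colon X\to\CP^2$ of degree $-16$. The
rank four bundles $TX\otimes\mathbb{C}$ and $f^*(T\CP^2\otimes\mathbb{C})$ both
have $c_1=0$ and $c_2=48$, so they are isomorphic.

By the Gromov--Lees theorem (see~\cite{EM}), a map from a closed $n$-manifold to a
symplectic $2n$-manifold is homotopic to a Lagrangian immersion if it pulls
$[\omega]$ back to zero and pulls the tangent bundle back to the complexified
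tangent bundle of the source. Hence $f$ is homotopic to a Lagrangian immersion
$X\to T^*\CP^2$. Rescale it into a Weinstein neighborhood of $L_1$.
Proposition~\ref{p:embed} then gives an embedded spin Lagrangian $L_2$ with
$[L_2]=-16[L_1]$. \qed

\medskip
By Theorem~\ref{t:eq}, the Lagrangian $L_2$ admits no weak bounding cochain for
any spin structure.

\end{document}
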